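\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{tikz}
\usepackage[english]{babel}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}

\title{Three discs and a question of Kolmogorov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolmogorov asked whether every planar set of finite Lebesgue measure can be
contracted onto a polygon with arbitrarily small loss of area. Balka, Elekes
and M\'ath\'e showed that this fails for a bounded, simply connected open set.
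We give a short, direct proof of their theorem. Our set consists of three
mutually tangent discs and a dense part of the gap between them. The proof
needs neither a compactness argument nor a rigidity theorem, and it gives an
explicit lower bound for the loss of area.
\end{abstract}

\maketitle

\section{Introduction}

Write $\lambda^d$ for Lebesgue measure on $\RR^d$. M.~Laczkovich \cite{L}
raised a basic problem about Lipschitz images of measurable sets.

\begin{question}[M. Laczkovich] \label{q:L}
Is the cube $[0,1]^d$ a Lipschitz image of every measurable set
$E\subseteq\RR^d$ with $\lambda^d(E)>0$?
\end{question}

D.~Preiss answered this affirmatively in the plane, and J.~Matou\v{s}ek
\cite{M} showed that every planar set of measure $1$ has a $1$-Lipschitz map
onto a square of a fixed size. A.~G\'asp\'ar \cite{G2} has recently extended
both results to all dimensions. A much older problem allows polygons in place
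of squares, but asks that almost all of the area be kept. As in \cite{BEM}, we
understand polygons in a broad sense, which only strengthens a negative answer.

\begin{definition}
A \emph{polygon} is a subset of $\RR^2$ whose boundary lies in a finite union
of line segments.
\end{definition}

The problem is recorded in a letter of 1932 from P.~Alexandroff to
F.~Hausdorff, see \cite{E}.

\begin{question}[A. N. Kolmogorov] \label{q}
Given a measurable set $E\subseteq\RR^2$ of finite measure and
$\varepsilon>0$, can $E$ be mapped by a contraction onto a polygon of area at
least $\lambda^2(E)-\varepsilon$?
\end{question}

R.~Balka, M.~Elekes and A.~M\'ath\'e \cite{BEM} proved that the answer is no.

\begin{theorem}[R. Balka, M. Elekes, A. M\'ath\'e] \label{thm}
For some bounded, simply connected open set $U\subseteq\RR^2$ and some
$\varepsilon>0$, no contraction $f\colon U\to\RR^2$ maps $U$ onto a polygon of
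area at least $\lambda^2(U)-\varepsilon$.
\end{theorem}

The purpose of this note is to give a simpler proof. For our set $U$ we show
that every $1$-Lipschitz map $f\colon U\to\RR^2$ satisfies
\begin{equation} \label{e:main}
\lambda^2(f(U))\geq\lambda^2(U)-10^{-4}
\quad\Longrightarrow\quad \lambda^2(\partial f(U))>0.
\end{equation}
Since the boundary of a polygon is a null set, this gives Theorem~\ref{thm}
with $\varepsilon=10^{-4}$.

The only earlier proof we know of is the one in \cite{BEM}, where $U$ is a
disc from which a nowhere dense set of positive area has been removed. That
proof takes a sequence of contractions whose losses tend to zero and extracts a
uniformly convergent subsequence. It then shows that the limit loses no area,
proves that a $1$-Lipschitz map losing no area on a bounded domain is an
isometry, and concludes with Brouwer's fixed point theorem. The later papers
\cite{G1,G2} give positive results. In particular, Question~\ref{q} has a
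positive answer for Jordan measurable sets \cite[Corollary~1.14]{G2}, so the
boundary of any bounded counterexample must have positive area.

Three ideas below come from \cite{BEM}. The first is to remove a nowhere dense
set of positive area and prove that $\partial f(U)$ has positive area. The
second is that area is lost when the centres of two tangent discs are moved
closer together. The third is to use topology to find a large subset of
$\cl f(U)$; we use winding numbers where they use Brouwer's theorem.

What is new is to build $U$ from three mutually tangent discs. It then suffices
to know the distances between the images of three points, the centres. If
little area is lost, these distances barely shrink, so the unit discs around
the three images still enclose a gap. The closure of $f(U)$ has to fill this
gap, but the part of $U$ outside the discs has too little area to cover it. The
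subsequence, the passage to the limit and the rigidity lemma all become
unnecessary.

Section~\ref{s:prel} fixes notation and states the two standard facts that we
use. Section~\ref{s:proof} contains the proof and a remark on higher
dimensions, and Section~\ref{s:open} lists two questions.

\section{Preliminaries} \label{s:prel}

We abbreviate $\lambda^2$ to $\lambda$. The closed ball with centre $x$ and
radius $r$ is $B(x,r)$. The symbols $\inter$, $\cl$, $\partial$ and $\conv$
denote interior, closure, boundary and convex hull. A map $f$ is
\emph{$c$-Lipschitz} if $|f(x)-f(y)|\leq c|x-y|$ throughout its domain, and it
is a \emph{contraction} if it is $c$-Lipschitz for some $c<1$.

A $1$-Lipschitz map $f$ from a set $A\subseteq\RR^2$ to $\RR^2$ does not
increase Lebesgue outer measure: $\lambda(f(A))\leq\lambda(A)$, see
\cite[Chapter~7]{Ma}.

The winding number of a loop around a point $p$ is invariant under homotopies
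in $\RR^2\setminus\{p\}$, see \cite[Chapter~3]{Fu}. In particular, if $T$ is a
closed triangle, $f\colon T\to\RR^2$ is continuous, and $f|_{\partial T}$ has
nonzero winding number around $p$, then $p\in f(T)$.

\section{The proof} \label{s:proof}

Let $T$ be a closed equilateral triangle with side length $2$, centre $0$ and
vertices $a_1,a_2,a_3$. We begin with the topological step.

\begin{lemma} \label{l}
Let $f\colon T\to\RR^2$ be $1$-Lipschitz. Put $b_j=f(a_j)$, $B_j=B(b_j,1)$ and
$T'=\conv\{b_1,b_2,b_3\}$. Then $f(T)$ contains the set
$G'=T'\setminus(B_1\cup B_2\cup B_3)$.
\end{lemma}

\begin{proof}
Let $g$ be the affine map with $g(a_j)=b_j$; it is $1$-Lipschitz on each side
of $T$. Every point $x$ of a side is within distance $1$ of an endpoint $a_j$
of that side, and then $B_j$ contains $f(x)$, $g(x)$ and the segment between
them. So for $p\in G'$ the linear homotopy from $g|_{\partial T}$ to
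$f|_{\partial T}$ avoids $p$. In particular, $p$ lies on no side of $T'$, so it
is an interior point, and $g|_{\partial T}$ has winding number $\pm1$ around
it. The same then holds for $f|_{\partial T}$, whence $p\in f(T)$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\coordinate (a1) at (0.577,1);
\coordinate (a2) at (-1.155,0);
\coordinate (a3) at (0.577,-1);
\fill[black!12] (a1)--(a2)--(a3)--cycle;
\foreach \n in {1,2,3} {\filldraw[fill=black!12] (a\n) circle (1);}
\draw[dashed] (a1)--(a2)--(a3)--cycle;
\foreach \an in {30,40,70,80,130,140,170,180,230,240,270,280,320,330}
  {\draw[very thin] (0,0)--(\an:0.143);}
\draw[thick] (0,0)--(2,0) node[right] {$L$};
\node[above] at (a1) {$a_1$};
\node[left] at (a2) {$a_2$};
\node[below] at (a3) {$a_3$};
\node at (-0.33,0) {$K$};
\end{tikzpicture}
\caption{The set $U$ is the shaded region without the central fan $K$ and the
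half-line $L$.}
\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm}]
\emph{The set.} Let $D_j=\inter B(a_j,1)$ and $D=D_1\cup D_2\cup D_3$. The gap
$G=T\setminus D$ between these disjoint discs has area $\sqrt3-\pi/2$. Let $L$
be the closed half-line from $0$ through the midpoint of a side of $T$; it
misses $D$. Take a nowhere dense compact set $C\subseteq[0,2\pi]$ with
$\lambda^1(C)=2$, and define (see Figure~\ref{fig})
\[
K=\{re^{i\theta}: 0\leq r\leq 1/7,\ \theta\in C\},\qquad
U=(D\cup\inter T)\setminus(K\cup L).
\]
Then $\lambda(K)=1/49$. Also $K\subseteq G$, because
$B(0,1/2)\subseteq\inter T$ and $|a_j|=2/\sqrt3>8/7$. As $K\cup L$ is closed
and nowhere dense, $U$ is a bounded open set with
\begin{equation} \label{e:U}
D\subseteq U\subseteq D\cup(G\setminus K)
\qquad\text{and}\qquad T\subseteq\cl U.
\end{equation}

The tangents from $0$ to $D_j$ touch it at the midpoints of the two sides at
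$a_j$, so a half-line from $0$ that meets $D_j$ leaves $T$ at a point of $D_j$.
Hence every half-line from $0$ other than $L$ meets $U$ in an interval, and
this interval contains a point of the circle $S=\partial B(0,1/2)$. Sliding
along these intervals is a deformation retraction of $U$ onto the arc
$S\setminus L$. Thus $U$ is connected and simply connected.

\smallskip
\emph{The gap stays large.} Let $f\colon U\to\RR^2$ be $1$-Lipschitz with
$\lambda(f(U))\geq\lambda(U)-10^{-4}$. Extend $f$ by continuity to a
$1$-Lipschitz map on $\cl U\supseteq T$, and use the notation of
Lemma~\ref{l}. Note that $f(D_j)\subseteq B_j$.

Write the length of a shortest side of $T'$, say $b_1b_2$, as $2-2\eta$, where
$\eta\geq0$. Then $B_1\cap B_2$ contains the disc of radius $\eta$ around the
midpoint of this side, so
\begin{equation} \label{e:loss}
\lambda(f(U))\leq\lambda(B_1\cup B_2)+\lambda\bigl(U\setminus(D_1\cup D_2)\bigr)
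\leq\lambda(U)-\pi\eta^2.
\end{equation}
Hence $\sqrt3\,\eta\leq1/100$. In particular, all sides of $T'$ have length
between $\sqrt2$ and $2$, so its largest angle lies in $[\pi/3,\pi/2]$, and
\[
\lambda(T')\geq\frac12(2-2\eta)^2\sin\frac{\pi}{3}
=\sqrt3\,(1-\eta)^2\geq\sqrt3-\frac1{50}.
\]
The angles of $T'$ add up to $\pi$, so the discs $B_j$ cover area at most
$\pi/2$ in $T'$. Therefore $\lambda(G')\geq\lambda(G)-1/50$.

\smallskip
\emph{The image cannot cover it.} By Lemma~\ref{l} we have
$G'\subseteq f(T)\subseteq\cl f(U)$, so
$G'\setminus f(U)\subseteq\partial f(U)$. Since $f(D)$ misses $G'$,
\eqref{e:U} gives $G'\cap f(U)\subseteq f(G\setminus K)$. Consequently
\[
\lambda(\partial f(U))\geq\lambda(G')-\lambda(G\setminus K)
\geq\frac1{49}-\frac1{50}>0.
\]
This proves \eqref{e:main}, and with it the theorem.
\end{proof}

\begin{remark}
The fan and the half-line serve only to make the example open and simply
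connected. The same estimates show that $D\cup(T\cap\QQ^2)$, three discs
together with the rational points between them, is already a counterexample to
Question~\ref{q}.
\end{remark}

\begin{remark}
It is noted in \cite{BEM} that Theorem~\ref{thm} has an analogue in $\RR^d$ for
$d\geq3$. Our construction yields this as well. Let $T$ be a regular simplex
with edge length $2$ and centre $0$, and define $D_j$, $D$ and $G$ as before.
Let $L$ be the half-line from $0$ through the midpoint of an edge; again it
misses $D$. Choose $r>0$ with $B(0,2r)\subseteq\inter G$, and let $K$ be the
cone with apex $0$ over a compact, nowhere dense subset of the sphere
$\partial B(0,r)$ of positive surface measure. The set
$V=(\inter T)\setminus(K\cup L)$ deformation retracts radially onto the
punctured sphere $\partial B(0,2r)\setminus L$, and it meets each $D_j$ in a
nonempty convex set. So $U=V\cup D$ is simply connected by van Kampen's
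theorem, and it satisfies \eqref{e:U}.

Suppose that a $1$-Lipschitz map $f\colon U\to\RR^d$ loses measure at most
$\varepsilon$, and define $b_j$, $B_j$, $T'$, $g$ and $\eta$ as above. The
argument for \eqref{e:loss} gives $\lambda^d(B(0,\eta))\leq\varepsilon$. In
place of Lemma~\ref{l} we use the identity
\[
\sum_j t_j|y-y_j|^2=\Bigl|y-\sum_j t_jy_j\Bigr|^2+\sum_{j<k}t_jt_k|y_j-y_k|^2
\qquad\Bigl(\sum_j t_j=1\Bigr),
\]
familiar from proofs of Kirszbraun's extension theorem. For
$x=\sum_j t_ja_j\in T$, apply it with $(y,y_j)=(f(x),b_j)$ and with
$(y,y_j)=(x,a_j)$. Since $|f(x)-b_j|\leq|x-a_j|$, we get
\[
|f(x)-g(x)|^2\leq\sum_{j<k}t_jt_k\bigl(4-|b_j-b_k|^2\bigr)\leq4\eta.
\]
The linear homotopy, with the Brouwer degree replacing the winding number, now
shows that $f(T)$ contains the set $G''$ of those points of
$T'\setminus\bigcup_jB_j$ that are farther than $2\sqrt\eta$ from
$\partial T'$. As $\varepsilon\to0$, the simplex $T'$ tends to $T$ up to
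congruence, so $\lambda^d(G'')\to\lambda^d(G)$ uniformly in $f$. Hence
$\lambda^d(\partial f(U))\geq\lambda^d(G'')-\lambda^d(G\setminus K)>0$ once
$\varepsilon$ is small enough.
\end{remark}

\section{Open Questions} \label{s:open}

Like the proof in \cite{BEM}, ours shows that $\cl f(U)\setminus f(U)$ is
large, so it says nothing about compact sets. The following question from
\cite{BEM} is listed as open in \cite{G2}.

\begin{question}[R. Balka, M. Elekes, A. M\'ath\'e]
Does Question~\ref{q} have a positive answer for every compact set $E$?
\end{question}

One may also ask what proportion of the area can always be kept.

\begin{question}
What is the supremum $\kappa$ of the numbers $t$ such that every measurable set
$E\subseteq\RR^2$ with $\lambda(E)=1$ has a $1$-Lipschitz map onto a polygon of
area at least $t$?
\end{question}

Matou\v{s}ek's theorem gives $\kappa>0$. Our planar set has
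$\lambda(U)<\sqrt3+5\pi/2<10$, so \eqref{e:main} and scaling give
$\kappa\leq1-10^{-5}$. We have not tried to optimize this bound.

\begin{thebibliography}{99}

\bibitem{BEM} R. Balka, M. Elekes and A. M\'ath\'e, Answer to a question of
Kolmogorov, \textit{Proc. Amer. Math. Soc.} \textbf{143} (2015), no.~5,
2085--2089.

\bibitem{E} J. Elstrodt, Alte Briefe -- aktuelle Fragen. Aus Hausdorffs
Briefwechsel, \textit{Mitt. Dtsch. Math.-Ver.} \textbf{18} (2010), no.~3,
183--187.

\bibitem{Fu} W. Fulton, \textit{Algebraic Topology. A First Course},
Springer-Verlag, 1995.

\bibitem{G1} A. G\'asp\'ar, On a question of Kolmogorov, arXiv:2501.00415.

\bibitem{G2} A. G\'asp\'ar, Solution of Laczkovich's Lipschitz mapping problem,
arXiv:2610.38834.

\bibitem{L} M. Laczkovich, Paradoxical decompositions using Lipschitz
functions, \textit{Real Anal. Exchange} \textbf{17} (1991--1992), 439--443.

\bibitem{M} J. Matou\v{s}ek, On Lipschitz mappings onto a square, in
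\textit{The Mathematics of Paul Erd\H{o}s, II}, Algorithms and Combinatorics
\textbf{14}, Springer, Berlin, 1997, 303--309.

\bibitem{Ma} P. Mattila, \textit{Geometry of Sets and Measures in Euclidean
Spaces}, Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
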